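# Generic Partition Refinement with Silent Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coalgebraic partition refinement minimizes systems of many transition types in quasilinear time, but only under strong bisimilarity, where every step is observed. We give a generic algorithm for branching bisimilarity, which abstracts from silent steps. Its parameters are three set functors, describing strong observations, visible moves and silent moves, and it reuses the existing refinement interfaces. For the usual functors and inputs of size $N$, it runs in expected time $O(N\log^4N)$, or deterministically in time $N^{1+o(1)}$. If silent moves are acyclic, or if they have single successors and only state labels are observed strongly, it runs deterministically in time $O(N\log N)$. To our knowledge, this gives the first near-linear algorithms for branching bisimilarity of probabilistic automata and Markov automata (without combined transitions), interactive Markov chains and alternating probabilistic systems, and for sharp and orthogonal bisimilarity. The main new ingredient is a splitting rule that compares bottom components by their whole sets of visible moves.

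## 1 Introduction

Compositional verification builds a large system piece by piece, hiding internal communication and minimizing after each step. Hiding turns many transitions into *silent* ones. The reduction obtained therefore depends on using an equivalence that ignores silent steps which leave the behaviour unchanged. The standard choice is *branching bisimilarity* [12].

Minimization under *strong* bisimilarity is well understood. The algorithms of Hopcroft [17], Paige and Tarjan [24], and Valmari and Franceschinis [27] handle automata, transition systems and Markov chains with $n$ states and $m\ge n$ transitions in time $O(m\log n)$. Wißmann, Dorsch, Milius and Schröder [28] unified them in one algorithm, parametrized by a functor that describes the transition type. Deifel, Milius, Schröder and Wißmann [9] implemented it and extended it to weights in arbitrary commutative monoids. Jacobs and Wißmann [18] treat arbitrary functors through computable normal forms. None of these algorithms abstracts from silent steps, and Deifel et al. close their paper by naming genericity in the equivalence as an important goal.

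With silent steps, fast algorithms have been developed one system type at a time. For transition systems, the $O(mn)$ bound of Groote and Vaandrager [15] stood for a quarter of a century before it was lowered to $O(m\log n)$ [14, 19]. For Markov chains, which have no nondeterminism, Jansen, Groote, Timmers and Yang [20] obtained expected time $O(m\log^4n)$. For systems with both nondeterminism and probabilities or rates, there are polynomial algorithms [1, 10], but we know of no subquadratic bound. The same holds for equivalences that mix strong and weak actions [11, 29].

We show that a single near-linear algorithm covers all these cases (Theorem 3.5). It applies to every functor built from those with a refinement interface, provided that silent moves have a natural set of successors. It can preserve divergence, and any part of the transition structure can be declared strongly observable.

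There are two obstacles. First, states that lose their last inert step, called *new bottom states*, invalidate the stability established earlier. The algorithms for transition systems repair this in a separate phase. Second, silent cycles cannot in general be contracted in advance. They break up during refinement, and a large strongly connected component may lose and regain bottom status many times. We cannot afford to inspect its moves each time.

We overcome both obstacles with one rule (Lemma 3.3(3)): group the bottom components of a block by their sets of visible moves, and split the block by reachability of one group. A component that becomes bottom is then simply filed under its group. The rule is not immediate from the definition of bisimilarity, because a bottom state can be bisimilar to a state that is not bottom.

Several other ingredients are taken from earlier work. Signatures are due to Blom and Orzan [6]. Searching for both halves of a split in lockstep, and charging certain tests to new bottom states, come from [14, 19]. Decremental strongly connected components were used for Markov chains in [20] and for end components in [8].

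## 2 Theoretical Foundations

We work with functors on sets, which as usual are assumed to preserve injections. We write $\mathcal P_\omega$ for the finite powerset functor, $\mathcal B_\omega$ for finite bags, $\mathcal D$ for finitely supported distributions, and $M^{(-)}$ for finitely supported maps into a commutative monoid $M$. The unique map into a singleton is denoted by $!$.

For a partition $P$ of a set $X$, let $q_P\colon X\to P$ send each element to its block. The *$P$-type* of a term $t\in HX$ is $Hq_P(t)$. For instance, the $P$-type of a distribution records the probability of each block. If $R$ refines $P$, then terms of equal $R$-type have equal $P$-type.

Fix functors $G$, $V$, $T$ and a natural transformation $\operatorname{supp}\colon T\to\mathcal P_\omega$. Naturality means that $\operatorname{supp}(Tf(t))=f[\operatorname{supp}t]$. The main examples of $T$ are the identity functor and $\mathcal D$.

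**Definition 2.1.** A *system* is a finite coalgebra
$$\langle g,d\rangle\colon X\to GX\times\mathcal P_\omega(VX+TX).$$
We call $g(x)$ the *observation* of $x$. A *move* is a pair $(x,t)$ with $t\in d(x)$. Its *owner* is $x$, its type is that of $t$, and it is *silent* if $t\in TX$. A silent move has one *arc* from $x$ to each $y\in\operatorname{supp}t$.

Given a partition $P$, a move $(x,t)$ is *$P$-inert* if it is silent and $\operatorname{supp}t\subseteq q_P(x)$. Otherwise it is *$P$-visible*. The arcs of the $P$-inert moves form the *inert graph* $I_P$. We write $x\Rightarrow_Py$ if $I_P$ has a possibly empty path from $x$ to $y$, and put
$$\operatorname{Pre}_P(Z)=\{x\mid x\Rightarrow_Pz\text{ for some }z\in Z\}.$$

By naturality, a silent move $(x,t)$ is $P$-inert iff $\operatorname{supp}(Tq_P(t))\subseteq\{q_P(x)\}$. Hence:

> $(*)$ Whether a move is $P$-inert depends only on its $P$-type and the block of its owner.

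**Definition 2.2.** The *signature* $\operatorname{sig}_P(x)$ is the set of $P$-types of the $P$-visible moves $(y,t)$ with $x\Rightarrow_Py$. In the *divergence-preserving* variant, it also contains a symbol $\uparrow$ if $I_P$ has an infinite path from $x$. A partition $P$ is a *branching bisimulation* if any two states in the same block have equal signatures and observations of equal $P$-type.

Thus observations must be matched at once, while a visible move may be matched after inert moves. The results of Sections 2 and 3 hold for both variants.

**Example 2.3.**

1. Let $G$ be constant, $VX=A\times X$ and $TX=X$. We obtain labelled transition systems with state labels, and ordinary branching bisimulation.
2. If there are no moves, branching bisimulations are the kernels of $G$-coalgebra morphisms. This is the setting of [9, 28].
3. Let $VX=A\times\mathcal DX$ and $T=\mathcal D$. Suppose that the only moves of $x$ and $y$ are $x\xrightarrow{\tau}\frac12y+\frac12u$ and $y\xrightarrow{\tau}\frac12x+\frac12v$. Suppose that $u$ and $v$ have no silent moves and offer different actions. Then $x$ and $y$ lie on a silent cycle, but no branching bisimulation relates them.

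The following lemma justifies refinement from above.

**Lemma 2.4.** *Let $R$ be a branching bisimulation that refines a partition $P$.*

1. *If $Z$ is a union of blocks of $R$, then so is $\operatorname{Pre}_P(Z)$.*
2. *The maps $\operatorname{sig}_P$ and $Gq_P\cdot g$ are constant on each block of $R$.*

Call $P$ *safe* if every branching bisimulation refines it. The partition $\{X\}$ is safe. By Lemma 2.4, refining a safe partition by signatures and types of observations keeps it safe. Iterating this step ends in a safe branching bisimulation, which is therefore the coarsest one. We call it *branching bisimilarity* and denote it by $\approx$. A set of states is *closed* if it is a union of blocks of $\approx$.

## 3 Generic Partition Refinement

The *size* $N$ of a system counts its states, moves and arcs, together with the nodes and edges in the encodings of its terms. We use a RAM with words of $\Theta(\log N)$ bits. As in [9], arithmetic operations and comparisons on weights have unit cost. Proofs are in the appendix.

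### 3.1 Refinement Interfaces

The algorithm accesses the functors only through the following data structure.

**Definition 3.1.** A *tracker* for a list of terms in $HX$ maintains the partition of the list into classes of equal $P$-type. Initially $P=\{X\}$. A *request* lists a nonempty proper subset $S$ of a block $B$, and replaces $B$ by $S$ and $B\setminus S$.

The tracker reports the initial classes, and the changes after each request, as a sequence of binary splits of classes. For each split it *lists* a part containing at most half of the class. It has *cost* $p\ge1$ if every sequence of requests takes total time $O(pN\log N+\sum|S|)$.

Each term is listed $O(\log N)$ times, since its class is at least halved each time.

The existing generic algorithms provide trackers. Recall from [9] that an *encoding* of $H$ is a family of maps $\flat\colon HX\to\mathcal B_\omega(A\times X)$, which presents terms by labelled edges. For $S\subseteq B\subseteq X$, let $\chi_S^B\colon X\to3$ take the values $2$, $1$, $0$ on $S$, $B\setminus S$, $X\setminus B$. A *refinement interface* consists of functions $\mathsf{init}$ and $\mathsf{update}$ for which there are weights $w(B)(t)$ satisfying
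$$\mathsf{init}(H!(t),\ell_X(t))=w(X)(t),$$
$$\mathsf{update}(\ell_S(t),w(B)(t))=\big(w(S)(t),\;H\chi_S^B(t),\;w(B\setminus S)(t)\big).$$
Here $\ell_S(t)$ is the bag of labels of the edges from $t$ into $S$. The interface has *factor* $p$ if a call on a bag $\ell$ takes time $O(p(1+|\ell|))$, and elements of $H1$ and $H3$ can be compared in a linear order in time $O(p)$. The functor $H$ is *zippable* if the canonical maps $H(X+Y)\to H(X+1)\times H(1+Y)$ are injective.

**Lemma 3.2** (after [9, 18, 28]). *Trackers of cost $p$ exist in each of the following cases.*

1. *$H$ is zippable and has a refinement interface with factor $p$.*
2. *For $f\colon X\to\mathbb N$, the value $Hf(t)$ depends only on the values of $f$ at the targets of the edges of $t$, and canonical representations of these values can be computed and compared in time $O(p)$.*
3. *$H$ is given by a fixed expression that combines functors having trackers of cost $p$ by sums, products, composition and subfunctors.*

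We can take $p=1$ for $\mathcal P_\omega$, $\mathcal B_\omega$, $\mathcal D$, $\mathbb R^{(-)}$ and polynomial functors of bounded arity. For $M^{(-)}$ with an arbitrary commutative monoid $M$, we can take $p=O(\log N)$ [9].

### 3.2 Splitting Rules

Let $P$ be the current partition. An *item* is a move or, in the divergence-preserving variant, an extra object $\uparrow_x$ for a state $x$. This extra item has owner $x$ and type $\uparrow$, and it is visible as long as $x$ lies on a cycle or loop of $I_P$. Then $\operatorname{sig}_P(x)$ consists of the types of the visible items whose owners are reachable from $x$ in $I_P$.

The *label* of a visible item is the pair consisting of its owner's block and its type. For $Z\subseteq X$, let $\operatorname{lab}(Z)$ be the set of labels of visible items owned by states in $Z$. A *component* is a strongly connected component of $I_P$. It is *bottom* if no arc of $I_P$ leaves it. Every component lies within one block.

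**Lemma 3.3.** *Let $P$ be safe and $B\in P$.*

1. *If $\operatorname{lab}(Y)=\operatorname{lab}(B)$ for every bottom component $Y\subseteq B$, then $\operatorname{sig}_P$ is constant on $B$.*
2. *For $\lambda\in\operatorname{lab}(B)$, let $O_\lambda$ be the set of owners of items labelled $\lambda$. Then $\operatorname{Pre}_P(O_\lambda)$ is closed.*
3. *For $\Lambda\subseteq\operatorname{lab}(B)$, let $B_\Lambda$ be the union of the bottom components $Y\subseteq B$ with $\operatorname{lab}(Y)=\Lambda$. Then $\operatorname{Pre}_P(B_\Lambda)$ is closed.*

Part (2) generalizes the splitting rule of Groote and Vaandrager [15]. Part (3) is the new rule.

**Algorithm 3.4.** Run one tracker for the observations and one for the moves, and pass every split of a block to both. Put the lists of states reported by the observation tracker into a queue. First split $X$ according to $G!\cdot g$. Then apply the following rules until none applies.

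- **(Obs)** Remove a list $L$ from the queue. Split every block $B$ with $\emptyset\ne B\cap L\ne B$ into $B\cap L$ and $B\setminus L$.
- **(Bot)** If two bottom components of a block $B$ have different label sets, let $\Lambda$ be one of these sets. Split $B$ into $\operatorname{Pre}_P(B_\Lambda)$ and the rest.
- **(Lab)** If all bottom components of $B$ have the same label set $\Lambda\ne\operatorname{lab}(B)$, choose $\lambda\in\operatorname{lab}(B)\setminus\Lambda$. Split $B$ into $\operatorname{Pre}_P(O_\lambda)$ and the rest.

With these rules, we never have to search for the bottom components that lack a given label. When (Lab) applies, all of them lack it.

**Theorem 3.5.** *Suppose that the observations and moves of a system of size $N$ have trackers of cost $p$. Then Algorithm 3.4 computes branching bisimilarity, with or without preservation of divergence, and can be implemented with the following run times.*

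1. *For every system, it takes expected time*
$$O(pN\log N+N\log^4N),$$
*and its output is always correct. A deterministic implementation takes time $O(pN\log N)+N^{1+o(1)}$.*
2. *It takes deterministic time $O(pN\log N)$ if either (a) the arcs form an acyclic graph, or (b) $G$ is constant and every silent move has at most one arc.*

### 3.3 Implementation Details

Let $\operatorname{vol}(x)$ be one plus the number of items owned by $x$, plus the numbers of arcs starting and ending in $x$. Here we count all items and arcs, whether or not they are currently visible or inert. Extend $\operatorname{vol}$ to sets by summation, so that $\operatorname{vol}(X)=O(N)$. The *light side* of a split is a side of smaller volume, and $\sigma$ denotes its volume.

We maintain the following data, using doubly linked lists.

- Each state points to its block and its component.
- Each label has an integer *name* and a list of its items.
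- Each component $Y$ has a list of its states and the number $\operatorname{out}(Y)$ of arcs of $I_P$ leaving it.
- Each block stores its states and its volume. Its bottom components are arranged in nonempty *bottom lists*, one for each label set that occurs among them.

**Finding a split.** In (Bot) and (Lab), write $B^+$ for the set $\operatorname{Pre}_P(\cdots)$ and $B^-=B\setminus B^+$. The *seeds* are the components in $B_\Lambda$ for (Bot), and the components meeting $O_\lambda$ for (Lab). We run two searches in lockstep until one finishes. Both enumerate their starting points lazily.

The first search follows the arcs of $I_P$ backwards from $B_\Lambda$ or $O_\lambda$. The second starts from the bottom components of $B$ that are not seeds. For each component it finds, it scans the arcs entering from other components $Y$ and decrements a temporary copy of $\operatorname{out}(Y)$. When this copy reaches zero, it adds $Y$ unless $Y$ is a seed. For (Lab), this requires a *test* whether $\lambda\in\operatorname{lab}(Y)$.

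**Lemma 3.6.** *The first search lists $B^+$ in $O(\operatorname{vol}B^+)$ steps. The second lists $B^-$ in $O(\operatorname{vol}B^-)$ steps and tests. No component is tested twice in one search. If a test of $Y$ succeeds, then $Y\subseteq B^+$ and all arcs of $I_P$ leaving $Y$ end in $B^-$.*

Once one side $Z$ is listed, we compute its volume. If it is not the light side, we obtain the light side by scanning $B$. This takes time $O(|Z|+\sigma)$. We do the same in (Obs), with $Z=B\cap L$.

**Performing a split.** Let $S$ be the light side.

1. Make $S$ a new block and send the request to both trackers.
2. Scan the arcs incident with $S$. An inert move becomes visible exactly if one of its arcs joins $S$ and $B\setminus S$, in either direction. Delete all arcs of these moves from $I_P$.
3. Update the components, their counters, and the visibility of the items $\uparrow_x$.
4. Call an item *affected* if its owner is in $S$, it was listed in step 1, or its visibility has changed. Remove the affected items from their label lists. Group those that are now visible by block and type, and give each group a fresh name.
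5. Update the bottom lists. Put every block whose data have changed on a worklist, to be examined for (Bot) and (Lab).

Grouping takes linear time, using one bucket for each block and each class of the tracker.

**Lemma 3.7.** *After each split, two visible items have the same name iff they have the same label. Over the whole run, the sum of the values $\sigma$, the total length of the queued lists, and the total number of affected items are all $O(N\log N)$.*

It remains to implement steps 3 and 5, the tests, and the choice of $\lambda$. We distinguish two cases.

### 3.4 Fixed Components

Suppose that the components never change. We then group *all* components by block and label set, whether or not they are bottom. This partition of the components only becomes finer, so it can be maintained in constant time per affected item. When a component becomes bottom, its group is already known.

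**Proposition 3.8.** *Suppose that no arc on a cycle or loop of the initial inert graph is ever deleted. Then Algorithm 3.4 runs in deterministic time $O(N\log N)$, plus the time used by the trackers.*

### 3.5 Changing Components

In general, we use a data structure that supports deletions in a directed graph and answers in constant time whether two vertices are strongly connected. Let $t_{\mathrm{scc}}(N)$ be its total update time on graphs with at most $N$ vertices and edges. We rely on two published bounds.

- Bernstein, Probst and Wulff-Nilsen [5, Theorem 1.1] achieve expected total time $O(N\log^4N)$, provided that the operations are chosen without access to the structure's random bits.
- Van den Brand et al. [7] maintain the components explicitly and deterministically, in total time $N\cdot e^{O((\log N)^{5/6}\log\log N)}=N^{1+o(1)}$.

Label sets now shrink when components break up, so components with different label sets may later have equal ones. We therefore give each label set a canonical representation, a standard technique for testing equality of changing sets [26].

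**Proposition 3.9.** *Algorithm 3.4 runs in time $O(N\log^3N)+t_{\mathrm{scc}}(N)$, plus the time used by the trackers.*

## 4 Instances

Table 1 lists instances of Theorem 3.5. In all of them, $p=1$. We use the definitions from the literature in their form for equivalence relations.

**Table 1.** Run times for inputs of size $N$. Bounds marked † are expected. An entry "polynomial" or "–" means that we know of no earlier subquadratic bound. If the arcs are acyclic, every row has the deterministic bound $N\log N$.

| System | Equivalence | Theorem 3.5 | Specific algorithm |
|---|---|---|---|
| Labelled transition systems | branching | $N\log N$ | $m\log n$ [14, 19] |
| Markov chains | weak | $N\log^4N$ † | $m\log^4n$ † [20] |
| Interactive Markov chains | branching | $N\log N$ | polynomial [10] |
| Probabilistic and Markov automata | branching | $N\log^4N$ † | – |
| The same, with Dirac silent moves | branching | $N\log N$ | – |
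| Alternating probabilistic systems | branching | $N\log^4N$ † | polynomial [1] |
| Labelled transition systems | sharp | $N\log^4N$ † | polynomial [11] |
| Labelled transition systems | orthogonal | $N\log^4N$ † | $n(m+n)$ [29] |

**Interactive Markov chains** [16] have both action transitions and rates. A state without $\tau$-transitions must be matched, after inert steps, by such a state with the same total rate into every block. Take $G$ constant, $TX=X$ and $VX=A\times X+\mathbb R^{(X)}$. Give each state without $\tau$-transitions its rate vector, possibly zero, as an additional move. Theorem 3.5(2b) applies.

**Sharp bisimilarity** [21] depends on a set $A_s\subseteq A\cup\{\tau\}$ of strong actions. These must be matched by single steps, and the other actions are matched as in branching bisimilarity. Take $GX=\mathcal P_\omega(A_s\times X)$, $VX=(A\setminus A_s)\times X$ and $TX=X$. If $\tau\in A_s$, we record $\tau$-transitions both in the observation and as silent moves. The matching condition for these moves then follows from the one for observations. *Orthogonal bisimilarity* [4] is the case $A_s=A$, with one more bit in the observation that records whether the state has a $\tau$-transition.

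**Alternating systems** have nondeterministic states with action transitions, and probabilistic states $x$ with a distribution $\pi(x)$. For nondeterministic $x$, let $\pi(x)$ be the Dirac distribution at $x$. The equivalence of Andova, Georgievska and Trčka [1] requires that related states give each block the same probability under $\pi$. It also requires that non-inert action transitions be matched after $\tau$-steps and probabilistic steps within the block.

Take $G=\mathcal D$, $g=\pi$, $VX=A\times X$ and $TX=X$, and let both kinds of step be silent moves. To see that this gives the same equivalence, consider a block whose observations agree. If it contains a nondeterministic state, no probabilistic step leaves it, so its visible moves are exactly its non-inert action transitions. Otherwise all its states have probabilistic steps into the same blocks, and their signatures agree automatically.

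## 5 Probabilistic Automata

We now look more closely at systems whose silent moves branch probabilistically.

### 5.1 Automata with Nondeterminism

Take $G$ constant, $VX=A\times\mathcal DX$ and $T=\mathcal D$. A partition is then a branching bisimulation iff related states have equal state labels and the following holds. Whenever $x$ and $y$ lie in a block $B$ and $x\xrightarrow a\mu$,

- either $a=\tau$ and $\operatorname{supp}\mu\subseteq B$,
- or $y$ has a path, using $\tau$-transitions with support in $B$, to a transition $y'\xrightarrow a\nu$ such that $\mu$ and $\nu$ agree on all blocks.

This is a scheduler-free definition in the style of Lee and de Vink [22], who adapted it from [1]. Transitions are not combined convexly. The definition asks only for a path, but it guarantees more.

**Proposition 5.1.** *The definition is unchanged if $y$ is required to reach a matching transition with probability $1$, under a scheduler that uses only inert moves.*

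Markov automata are obtained by adding rate vectors to $V$, as in Section 4.

**Corollary 5.2.** *Branching bisimilarity of probabilistic automata and of Markov automata can be computed in expected time $O(N\log^4N)$, and deterministically in time $N^{1+o(1)}$.*

The cost of maintaining components reflects a known difficulty. An *end component* of a Markov decision process is a nonempty set of states that is strongly connected by moves whose supports lie within the set, each state having at least one such move.

**Proposition 5.3.** *Computing the maximal end components of a Markov decision process reduces in linear time to computing branching bisimilarity of a probabilistic automaton.*

The near-linear algorithm for maximal end components [8] rests on the same data structure [5]. An $O(N\log N)$ bound in Corollary 5.2 would therefore also improve on that algorithm.

### 5.2 Markov Chains

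Weak bisimulation of Markov chains [2] imposes three conditions on related states. They have equal labels. If both can leave their block in one step, their distributions over blocks agree when conditioned on leaving. Finally, one of them can eventually leave the block iff the other can.

Conditioning is described by a functor:
$$CX=\{(x,\nu)\mid x\in X,\ \nu=0\text{ or }\nu\in\mathcal D(X\setminus\{x\})\}.$$
The map $Cf$ sends $(x,\nu)$ to $(f(x),\nu')$. To obtain $\nu'$, take the image of $\nu$, discard the mass at $f(x)$, and normalize unless nothing remains. Put $\operatorname{supp}(x,\nu)=\{x\}\cup\operatorname{supp}\nu$.

**Proposition 5.4.** *The functor $C$ has natural supports, is zippable, and has a refinement interface with factor $1$. Give each state $x$ of a Markov chain its label as observation, and the single silent move $(x,\nu)\in CX$, where $\nu$ is its distribution conditioned on leaving $x$, or $0$ if $x$ is absorbing. Then branching bisimilarity without divergence is weak bisimilarity.*

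## 6 Conclusion and Future Work

We have extended near-linear generic minimization from strong bisimilarity to branching bisimilarity and to mixtures of the two. Existing refinement interfaces are used without change. We have not implemented the algorithm. The version in Section 3.4 needs only lists and counters beyond the trackers, while the general version inherits the complexity of [5].

Ranzato and Tapparo [25] give a refinement scheme that is generic in the equivalence for a fixed system type. Coalgebraic accounts of weak and branching bisimulation include those of Goncharov and Pattinson [13] and of Beohar and Küpper [3]; these concern semantics rather than run time. Our theorem does not cover weak bisimilarity of nondeterministic systems, or matching by convex combinations of moves. We also leave open whether the bound $O(pN\log N)$ holds for all systems.

## A Omitted Proofs

### A.1 Proof of Lemma 2.4

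Write $x\mathrel Ry$ if $x$ and $y$ lie in the same block of $R$. Every $R$-inert move is $P$-inert. We first show:

> If $x\mathrel Ry$ and $I_P$ has an arc from $x$ to $x'$, then $y\Rightarrow_Py'$ for some $y'\mathrel Rx'$. If the arc belongs to an $R$-visible move, the path can be chosen nonempty.

Let $(x,t)$ be the move of the arc. If it is $R$-inert, take $y'=y$. Otherwise, since $\operatorname{sig}_R(x)=\operatorname{sig}_R(y)$, there is a move $(z,u)$ of the same $R$-type with $y\Rightarrow_Rz$. Then $z\mathrel Rx$, and $u$ has the same $P$-type as $t$. By $(*)$, the move $(z,u)$ is $P$-inert. Naturality gives $q_R[\operatorname{supp}u]=q_R[\operatorname{supp}t]$, so some $y'\in\operatorname{supp}u$ satisfies $y'\mathrel Rx'$. This proves the claim, and (1) follows by induction on the length of paths.

For (2), let $x\mathrel Ry$. Their observations have equal $R$-type, hence equal $P$-type. Suppose that $x\Rightarrow_Px'$ and that $(x',t)$ is $P$-visible, and therefore $R$-visible. By the claim, $y\Rightarrow_Py'$ with $y'\mathrel Rx'$. So $y'\Rightarrow_Rz$ for some move $(z,u)$ with the same $R$-type as $t$. This move has the same $P$-type as $t$, and it is $P$-visible by $(*)$. Hence this type lies in $\operatorname{sig}_P(y)$.

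In the divergence-preserving variant, consider an infinite path from $x$ in $I_P$. If infinitely many of its arcs belong to $R$-visible moves, the claim yields an infinite path from $y$. Otherwise a tail of the path, starting at some $x'$, lies in $I_R$. Choose $y'\mathrel Rx'$ with $y\Rightarrow_Py'$. Then ${\uparrow}\in\operatorname{sig}_R(x')=\operatorname{sig}_R(y')$, and so ${\uparrow}\in\operatorname{sig}_P(y)$.

Thus $\operatorname{sig}_P(x)\subseteq\operatorname{sig}_P(y)$, and equality follows by symmetry. ∎

### A.2 Proof of Lemma 3.2

(1) Initially, sort the terms by $H!(t)$ and call $\mathsf{init}$. For every term $t$ and every block $B$ into which $t$ has an edge, store $w(B)(t)$ in a record shared by these edges.

Given a request $S\subset B$, replace $S$ by $B\setminus S$ if $|S|>|B|/2$. This takes time $O(|S|)$. Scan the edges into $S$ and group them by term. For each term found, call $\mathsf{update}$ to obtain its two new weights and its *key* $k(t)=H\chi_S^B(t)$. A second call, with the empty bag and the old weight, gives $k_0(t)=H\chi_\emptyset^B(t)$. This value depends only on the old type of $t$.

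For a term without edges into $S$, the arguments of $\mathsf{update}$ for $S$ and for $\emptyset$ coincide. Hence $k(t)=k_0(t)$ and $w(B\setminus S)(t)=w(B)(t)$, and the term needs no work.

The new partition is the disjoint union $(P\setminus\{B\})+\{S,B\setminus S\}$. Zippability, applied to this sum, shows that two terms have the same new type iff they have the same old type and the same key. So in each old class it suffices to sort the terms with $k(t)\ne k_0(t)$ by key. We split the resulting groups off one at a time and list the smaller part each time. This takes time linear in the sizes of the groups.

Each edge is scanned $O(\log N)$ times, so scans and interface calls take time $O(pN\log N)$. Sorting $s$ keys with multiplicities $s_i$ takes $O(\sum_is_i(1+\log(s/s_i)))$ steps and comparisons [23]. The summand $1$ is paid for by the scan. A term in a group of size $s_i$ sees its class shrink from size at least $s$ to size $s_i$. Its logarithmic charges therefore sum to $O(\log N)$ over the run.

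(2) Number the blocks, and at each request give a fresh number to the smaller part. Proceed as in (1), with the new and old representations of $Hf(t)$ as $k(t)$ and $k_0(t)$, where $f$ sends each state to its block number.

(3) Passing to a subfunctor does not change equality of types. For a sum, separate the two kinds of terms and run two trackers. For a product, run two trackers and refine a common partition by every list they report. This takes time linear in the lengths of the lists.

A term of $H_1H_2X$ is presented as $H_1e(s)$, where $e\colon Y\to H_2X$ enumerates the inner terms and $s\in H_1Y$. The inner tracker maintains the partition $Q$ of $Y$ by $P$-types. We have $H_2q_P\cdot e=j\cdot q_Q$ for an injection $j$. Since $H_1j$ is injective, composite terms have equal $P$-types iff their outer terms have equal $Q$-types. So we pass the splits reported by the inner tracker to the outer tracker as requests. Their total length is $O(N\log N)$. ∎

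### A.3 Proof of Lemma 3.3

Within $B$, we identify labels with types. Every state of $B$ reaches a bottom component in $I_P$, and every state in a bottom component $Y$ has signature $\operatorname{lab}(Y)$. Under the assumption of (1), all signatures in $B$ therefore equal $\operatorname{lab}(B)$.

Since $P$ is safe, $B$ is closed and Lemma 2.4 applies with $R={\approx}$. The set in (2) is $\{x\in B\mid\lambda\in\operatorname{sig}_P(x)\}$, which is closed by Lemma 2.4(2).

For (3), put
$$D=\{x\in B\mid\operatorname{sig}_P(x)\ne\Lambda\},\qquad Z=B\setminus\operatorname{Pre}_P(D).$$
The set $D$ is closed by Lemma 2.4(2). Hence $Z$ and $\operatorname{Pre}_P(Z)$ are closed by Lemma 2.4(1).

A bottom component $Y\subseteq B$ lies in $Z$ if $\operatorname{lab}(Y)=\Lambda$, and in $D$ otherwise. In particular, $B_\Lambda\subseteq Z$. Conversely, every state in $Z$ reaches a bottom component. This component cannot lie in $D$, so it lies in $B_\Lambda$. Hence $\operatorname{Pre}_P(B_\Lambda)=\operatorname{Pre}_P(Z)$, which is closed. ∎

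### A.4 Proof of Lemma 3.6

The first search visits only states of $B^+$, their items and their incoming arcs, each a constant number of times.

A component in $B$ lies in $B^-$ iff it is not a seed and all arcs of $I_P$ leaving it end in $B^-$. By induction along the acyclic graph of components, the second search finds exactly these components. Its starting points can be enumerated in constant time each. For (Bot), they are the members of all bottom lists but one. For (Lab), they are the members of the only bottom list.

A component whose counter is decremented is not bottom, so for (Bot) it is not a seed and needs no test. Each counter reaches zero at most once, and each test is caused by scanning an arc into $B^-$. This gives the time bound and the statements about tests. Temporary counters are initialized on first use, and all marks are cleared within the same time bound. ∎

### A.5 Proof of Lemma 3.7

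Consider two unaffected visible items. Their owners are outside $S$, and neither item was listed. So they have the same block and type after the split iff they did before. Names of affected items are correct among themselves by construction.

It remains to show that a visible item $j$ with the same new label as an unaffected visible item $i$ is itself unaffected. Its owner lies in the same block as the owner of $i$, hence outside $S$. It was not listed, because a listed item is separated from every unlisted one. Finally, $j$ was visible before the split. For a move, this follows from $(*)$, since $i$ and $j$ also had the same block and type before. For an item $\uparrow_x$, it holds because deleting arcs creates no cycles.

Whenever a state lies on the light side, the volume of its block is at least halved. Hence $\sum\sigma=O(N\log N)$, which also bounds the number of items affected through their owners. The trackers list each term $O(\log N)$ times. Each item changes visibility at most once. ∎

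### A.6 Proof of Proposition 3.8

Compute the components once, in linear time. By assumption they never change, and neither does the visibility of the items $\uparrow_x$. Step 3 only decrements counters. A component becomes bottom at most once and then stays bottom.

*Bottom lists.* Put two components in the same *group* if they have the same block and the same label set. We claim that components $Y$ and $Y'$ in the same group after a split were in the same group before. They were certainly in the same block. Let $i$ be an item of $Y$ that was visible before. It is still visible, so $Y'$ has an item $j$ with the same new label. As in A.5, the item $j$ was visible before and had the same old label as $i$. The claim follows by symmetry.

Consequently, we obtain the new groups by refining the old ones with the following sets:

- the set of components in $S$;
- for each name, the set of components whose label set has gained or lost that name.

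These sets have total size $O(|S|+a)$, where $a$ is the number of affected items. To find them, let the visible items with the same component and name share a counter. A name is lost when its counter reaches zero. Gained names are fresh, so their counters can be created by grouping the affected items.

Refining a partition by a listed set takes constant time per listed element. Each group keeps a sublist of its bottom components, and each block keeps a list of its groups whose sublists are nonempty. These sublists are the bottom lists. To initialize the structure, start with one group per block and treat all visible items as affected.

*Choosing a rule.* For each label, count its items in bottom components. Each block keeps a list of its labels whose count is zero. This costs constant time per affected item, and $O(\operatorname{vol}Y)$ when a component $Y$ becomes bottom. Rule (Bot) applies iff the block has at least two bottom lists. Otherwise, (Lab) applies iff the block has a label with count zero, and any such label can serve as $\lambda$. So a block is examined in constant time, which we charge to the change that put it on the worklist.

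*Tests.* We test $\lambda\in\operatorname{lab}(Y)$ by scanning the items of $Y$, interleaving the steps of the scan with the first search. If the test fails, then $Y\subseteq B^-$. If it succeeds, then by Lemma 3.6 the split deletes all arcs leaving $Y$, so $Y$ becomes bottom.

Let $\beta$ be the total volume of the components that become bottom in this split. The complete second search takes time $O(\operatorname{vol}B^-+\beta)$. The lockstep search therefore stops within time $O(\sigma+\beta)$. Over the whole run, $\sum\beta=O(N)$.

Every arc is deleted at most once. All remaining work is linear in the quantities bounded in Lemma 3.7. ∎

### A.7 Proof of Proposition 3.9

We give the decremental structure the simple graph underlying $I_P$, and delete an edge when its last parallel arc disappears. Our operations depend only on the input and on the answers to queries, which are unique. So they do not depend on the structure's random bits.

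*Components.* We first derive explicit components from queries. Delete arcs one at a time. Suppose that an arc from $u$ to $v$ inside a component $Y$ is deleted, and call the resulting components within $Y$ *pieces*. Keep a stack of candidate states, initially $u$ and $v$. While it has at least two entries, consider the top two and perform the first applicable action.

- If one of them lies in a piece that has already been listed, discard it.
- If they lie in the same piece, discard one of them.
- Otherwise explore their two pieces in lockstep, using queries to stay inside each piece and spending $\operatorname{vol}(x)$ rounds on each state $x$. List the piece that finishes first. Push its neighbours in $Y$, along arcs of $I_P$ in either direction, except those in listed pieces.

A listed piece has volume at most that of another piece, hence at most $\operatorname{vol}(Y)/2$. The time is linear in the listed volume, plus a constant.

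Two invariants hold. Some candidate lies in an unlisted piece. Moreover, every unlisted piece that contains $u$ or $v$, or is adjacent to a listed piece, contains a candidate. At the end there is thus exactly one piece $Y_0$ containing a candidate, and it is unlisted.

We claim that every other piece $Z$ has been listed. Before the deletion, $Y$ contained simple paths from $v$ to $Z$ and from $Z$ to $u$. Neither uses the deleted arc. They cannot both meet $Y_0$, since then $Z$ and $Y_0$ would still be strongly connected. Follow a path that avoids $Y_0$, starting from its end $u$ or $v$. By the invariant, each piece along it has been listed, including $Z$.

The piece $Y_0$ inherits the record of $Y$. The listed pieces get new records. We update the counters $\operatorname{out}$, and the number of arcs inside each piece, by scanning the arcs incident with the listed pieces. An item $\uparrow_x$ becomes invisible when the component of $x$ ceases to contain an arc, and that component is then $\{x\}$. Each state is listed $O(\log N)$ times, because the volume of its component is at least halved each time. So this work takes total time $O(N\log N)$, and items change their component record $O(N\log N)$ times in total.

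*Label sets.* By Lemma 3.7, only $O(N\log N)$ names are created. Represent a set of names by a complete binary trie of depth $O(\log N)$ with leaves $0$ and $1$. Share equal subtries globally, using a balanced search tree that maps each pair of children to its unique parent node. Then:

- equal sets have the same root;
- inserting or deleting a name takes time $O(\log^2N)$;
- testing membership takes time $O(\log N)$;
- for $\Lambda\subsetneq\Lambda'$, an element of $\Lambda'\setminus\Lambda$ is found in time $O(\log N)$, by descending along children that differ.

Store $\operatorname{lab}(Y)$ and $\operatorname{lab}(B)$ in this way for all components and blocks. Keep the number of items with each name in each component and block in balanced search trees. An item that is affected, or that changes its component record, causes a constant number of updates. There are $O(N\log N)$ updates in all, including initialization, so they take time $O(N\log^3N)$.

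*Bottom lists and rules.* Index the bottom lists of a block by the roots of their label sets, again in a balanced search tree. In step 5, file each component that is new, or whose block, root or bottom status has changed. This takes time $O(\log N)$, regardless of the volume of the component. Each such change is caused by a listed piece, a state on the light side, an affected item or a deleted arc. So there are $O(N\log N)$ changes.

Rule (Bot) applies iff the block has at least two bottom lists. Otherwise we compare the root of its only bottom list with that of $\operatorname{lab}(B)$, and find $\lambda$ if they differ. By Lemma 3.6, a lockstep search takes time $O(\sigma\log N)$. Summing with Lemma 3.7 gives the claimed bound. ∎

### A.8 Proof of Theorem 3.5

We show by induction that $P$ is always safe. By Lemma 2.4(2), the classes of observations of equal type are closed whenever $P$ is safe. So the initial partition is safe. Every queued list is a union of such classes at the time it is reported, and is therefore closed. Thus (Obs) preserves safety. Rules (Bot) and (Lab) preserve safety by Lemma 3.3.

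Every split is proper. In (Bot), each side contains a bottom component. In (Lab), the side $B^+$ is nonempty and contains no bottom component. So there are fewer than $|X|$ splits and finitely many lists, and the algorithm terminates.

At termination, every block lies inside or outside each list reported by the observation tracker. Observations within a block therefore have equal types. Since neither (Bot) nor (Lab) applies, signatures are constant on blocks by Lemma 3.3(1). So $P$ is a safe branching bisimulation, that is, $P={\approx}$.

The requests have total length $O(N\log N)$, so the trackers take time $O(pN\log N)$. Part (1) now follows from Proposition 3.9 and the two bounds on $t_{\mathrm{scc}}$.

For part (2), we check the assumption of Proposition 3.8. It is vacuous in case (a). In case (b), rule (Obs) causes no split after initialization, and the other rules split blocks into unions of components. So an arc inside a component never joins the two sides of a split. Since it is the only arc of its move, it is never deleted. ∎

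### A.9 Proof of Proposition 5.1

Reachability with probability $1$ implies the existence of a path. Conversely, let $B$ be a block of a branching bisimulation, and let $O\subseteq B$ be the set of states having a transition that matches a given visible move of $B$. Every state in $B\setminus O$ has a path to $O$ in the inert graph. At each such state, choose the first move of a shortest path.

These moves never leave $B$. From every state, they lead to $O$ within $|B|$ steps with probability at least some fixed $\varepsilon>0$. So the probability of avoiding $O$ for $k|B|$ steps is at most $(1-\varepsilon)^k$, which tends to zero. ∎

### A.10 Proof of Proposition 5.3

Make every move of the decision process silent, and give each state a self-loop with an action of its own. In a branching bisimulation, each state must reach the private action of every other state in its block. So each block is strongly connected by inert moves, and is either a singleton or an end component.

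Conversely, consider the partition into maximal end components and remaining singletons. Each block is strongly connected in the inert graph, so signatures are constant on blocks. This partition is therefore a branching bisimulation, and by the previous paragraph it is the coarsest one. The maximal end components are its blocks that have an inert move. ∎

### A.11 Proof of Proposition 5.4

An element of $CX$ can be viewed as a point $x$ together with a finitely supported nonnegative vector, taken up to positive scaling and up to changing the entry at $x$. Taking images respects both identifications, so $C$ is a functor. The only point that $Cf$ discards from the image of $\operatorname{supp}\nu$ is $f(x)$, which belongs to the support anyway. So supports are natural.

Let $(x,\nu)\in C(X+Y)$. Its images show which summand contains $x$; by symmetry, suppose $x\in X$. The image in $C(X+1)$ determines $x$, the restriction of $\nu$ to $X$, and $\nu(Y)$. The image in $C(1+Y)$ determines the restriction of $\nu$ to $Y$ up to scaling. Together they determine $(x,\nu)$, so $C$ is zippable.

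Encode $(x,\nu)$ by a specially labelled edge to $x$ and an edge labelled $\nu(y)$ to each $y\in\operatorname{supp}\nu$. Let $w(B)(x,\nu)$ consist of the truth value of $x\in B$ and the numbers $\nu(B)$ and $\nu(X\setminus B)$. The labels of the edges into $S$ give $\nu(S)$ and tell whether $x\in S$. The initial weight, the two new weights and $C\chi_S^B(x,\nu)$ then follow by a constant number of further arithmetic operations. This is a refinement interface with factor $1$.

Finally, the move of a state is visible iff the state can leave its block in one step. In that case the state has no inert arcs, and its signature has a single element, which records its block and its conditional distribution over the other blocks. The signature of any other state collects these elements from the states it can reach within the block. So signatures are constant on a block iff all its conditional distributions agree, and either all or none of its states can eventually leave it. Together with equality of labels, these are the conditions for a weak bisimulation. ∎
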